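\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\ant{\mathrm{ant}}
\newcommand\aff{\mathrm{aff}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\At{\operatorname{At}}
\newcommand\ad{\operatorname{ad}}
\newcommand\ld{\ell\partial}

\title[Anti-affine groups and strongly normal extensions]
{Anti-affine groups, strongly normal extensions and Matzat's conjecture for non-linear groups}
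\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Galois group of the maximal strongly normal extension of a function field in one variable over an algebraically closed field $k$ of characteristic zero. It is free on $|k|$ generators as a projective system of arbitrary algebraic groups. For its affine quotient this is Matzat's conjecture, now a theorem, and we reduce the general statement to that case. We also show that an algebraic group is the Galois group of a connection on a given affine curve if and only if its affinization is. This extends Ramis' criterion to all algebraic groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and $F$ a differential field with field of constants $k$. The Galois extensions of $F$ in the sense of Kolchin are called strongly normal, and their Galois groups are algebraic groups over $k$. Those with affine group are the Picard--Vessiot extensions. The others involve elliptic and abelian functions. The Galois groups of all the strongly normal extensions of $F$ form a projective system $\Gamma_F$, which is the Galois group of their compositum (see \cite{Kov73} for infinite extensions). Our purpose is to determine $\Gamma_F$ when $F$ is the function field of a curve. The answer is the following (Theorem \ref{main}):

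\begin{theorem}\label{introA}{\bf (Structure of the Galois group)}
Let $F$ be a function field in one variable over $k$, with a non-zero $k$-derivation. Then $\Gamma_F$ is free on a set $X$ of cardinality $|k|$. That is, there are bijections
$$\Hom(\Gamma_F,G)\simeq\{\text{maps } X\to G(k)\text{ with finite support}\},$$
functorial in the algebraic group $G$, which need be neither affine nor connected.
\end{theorem}

For affine $G$ this statement was conjectured by Matzat in 1999. For $F=k(x)$ and $k$ of infinite transcendence degree it was proved by Bachmayr, Harbater, Hartmann and Wibmer \cite{BHHW1,BHHW2}. Wibmer \cite{Wi23} passed from $k(x)$ to any function field, and Feng and Wibmer \cite{FW} removed the hypothesis on $k$. We use their theorem, and do not give a new proof of it.

Much less is known for non-affine groups. Kovacic \cite{Kov69,Kov71} reduced the inverse problem to the cases of affine groups and of abelian varieties. Together with the affine case \cite{TT79,Ha05}, this realizes every algebraic group over $k(x)$; see the account in \cite{Si13}. That result lists the algebraic quotients of $\Gamma_{k(x)}$, but it does not say how they fit together. For instance, it does not say whether a given extension with group $H$ is contained in one whose group is a prescribed extension of $H$. To our knowledge neither these embedding problems nor the structure of $\Gamma_F$ had been settled. Theorem \ref{introA} solves all of them (Corollary \ref{embedding}).

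A second question is which groups occur when the singularities are prescribed. For affine groups over $\mathbb C$ the answer is Ramis' differential analogue of Abhyankar's conjecture (see \cite{vdP98} and \cite[Ch.~11]{PS03}). We obtain the answer for all groups (Theorem \ref{inverse} and Corollary \ref{ramis}):

\begin{theorem}\label{introB}
Let $U$ be a smooth connected affine curve over $k$. An algebraic group $G$ is the Galois group of a principal connection on $U$ if and only if $\Spec\cO(G)$ is.

If $k=\mathbb C$ and $U$ has genus $g$ and $s$ points at infinity, this happens if and only if $G/L(G)$ has a dense subgroup generated by $2g+s-1$ elements. Here $L(G)$ is the subgroup generated by the tori and the anti-affine subgroups of $G$.
\end{theorem}

Recall that a group $N$ is anti-affine if $\cO(N)=k$. Any algebraic group is an extension of an affine group by an anti-affine one, so the kernel of an embedding problem may be assumed to be of one of these two types. This follows Kovacic's idea of separating the affine and the abelian parts. Lifting principal bundles over a curve then reduces us to split problems.

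If the kernel $N$ is affine, the anti-affine part of the base acts trivially on it, and the problem comes from an affine one. If $N$ is anti-affine, rigidity forces the base to act through a finite group, and no proper subgroup of $N$ maps onto its abelian quotient. Since the logarithmic derivatives of the points of an abelian variety have poles of bounded order, a connection with a suitable pole of high order has the largest possible Galois group (Theorem \ref{anticase}). This pole may be placed at infinity, which gives Theorem \ref{introB}.

When $k$ is uncountable, freeness requires solutions which are independent of any family of fewer than $|k|$ given extensions. One cannot check this separately on the affine and abelian quotients of the groups involved. Indeed, if $E\to A$ is the universal vector extension of an abelian variety, then $\cO(E)=k$, whereas $E\times_AE\simeq E\times\mathbb G_a^{\dim A}$. We therefore keep track of independence at every step.

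\bigskip

\noindent{\bf Notation and conventions.} The field $k$ is algebraically closed of characteristic zero. An \emph{algebraic group} is a group scheme of finite type over $k$; it is smooth, and we identify it with its group of $k$-points. Its identity component is $G^0$. We write $G_{\aff}$ for the connected affine normal subgroup such that $G^0/G_{\aff}$ is an abelian variety (Chevalley's theorem).

Differential fields have one derivation $\partial$ and field of constants $k$. A \emph{function field} is a function field in one variable over $k$ with a non-zero $k$-derivation. Curves are smooth and connected. \emph{Principal bundles} are right torsors for the \'etale topology; over a curve their total spaces are allowed to be algebraic spaces. The \emph{support} of a map to a group is the set where its value is not $1$.

\section{Anti-affine part of an algebraic group. Basic properties}

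Put $\Aff(G)=\Spec\cO(G)$, and let $G_{\ant}$ be the kernel of $G\to\Aff(G)$. The next theorem goes back to Rosenlicht \cite{Ro56}; see also \cite[III.3.8]{DG70}, \cite[\S\S2--3]{SS09} and \cite{Br09}.

\begin{theorem}\label{ros}
The morphism $G\to\Aff(G)$ is surjective, and $G_{\ant}$ is the largest anti-affine subgroup of $G$. It is connected and central in $G^0$, and $G^0=G_{\ant}\cdot G_{\aff}$.
\end{theorem}

Note that a quotient of an anti-affine group is anti-affine, and that a morphism from an anti-affine group to an affine scheme is constant.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $G\to H$ is surjective, so is $G_{\ant}\to H_{\ant}$.
\item If $N$ is anti-affine and a closed subgroup $M\subset N$ maps onto $N/N_{\aff}$, then $M=N$.
\item Let $H$ act on $N$ by group automorphisms. If $N$ is affine, then $H_{\ant}$ acts trivially. If $N$ is anti-affine, then $H^0$ acts trivially.
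\item Every $G$ has an affine subgroup $G_1$ which maps onto $\Aff(G)$. The kernel of $G_1\to\Aff(G)$ is commutative and centralized by $G_1^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $G_{\ant}$ is anti-affine and normal. The quotient of $H$ by it is a quotient of $\Aff(G)$, hence affine. So this image is $H_{\ant}$.

(2) The group $N/M$ is a quotient of both $N$ and $N_{\aff}$. It is anti-affine and affine, hence trivial.

(3) In the first case the orbit maps $H_{\ant}\to N$ are constant. In the second case $N\subset(N\rtimes H)_{\ant}$, which is central in $(N\rtimes H)^0$.

(4) There is a finite subgroup $\Delta\subset G$ with $G=G^0\cdot\Delta$, by \cite[Thm.~1.1]{Br15}. Take $G_1=G_{\aff}\cdot\Delta$ and apply Theorem \ref{ros}.
\end{proof}

\begin{lemma}\label{fg}
Every algebraic group $G$ has a finitely generated dense subgroup.
\end{lemma}

\begin{proof}
Among the closures of finitely generated subgroups meeting every component of $G$, let $M$ be one of maximal dimension. Adding a generator $g$ does not change $M^0$. Hence every $g\in G$ normalizes $M^0$ and has a power in it, so all the elements of $G/M^0$ have finite order.

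A group of positive dimension contains $\mathbb G_a$, $\mathbb G_m$ or a non-zero abelian variety. Each of these has $k$-points of infinite order (for abelian varieties, see \cite[Thm.~10.1]{FJ74}). Therefore $G/M^0$ is finite and $M=G$.
\end{proof}

\section{Characterization of free pro-algebraic groups}

This section adapts to arbitrary algebraic groups the characterization of free groups by embedding problems. It is due to Iwasawa, Melnikov and Chatzidakis for profinite groups, and to Wibmer \cite{Wi20} for affine group schemes. We give the proofs, since the limits that we need are not group schemes.

A \emph{pro-algebraic group} is a directed projective system $\Gamma=(\Gamma_i)$ of algebraic groups with surjective transition maps, regarded as a pro-object. It is determined by the functor
$$G\mapsto\Hom(\Gamma,G)=\varinjlim\Hom(\Gamma_i,G).$$
A homomorphism $\Gamma\to G$ has a well defined image, which is a closed subgroup of $G$. We say that $\Gamma$ has \emph{rank at most $\kappa$} if it can be indexed by a set of cardinality at most $\kappa$. We put $\Aff(\Gamma)=(\Aff(\Gamma_i))$; it has the same homomorphisms to affine groups as $\Gamma$.

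\begin{definition}
The \emph{free pro-algebraic group} $\Phi_X$ on a set $X$ is the system of all algebraic groups $G$ endowed with a map $X\to G$ of finite support whose image generates a dense subgroup, taken up to isomorphism. The transition maps are the homomorphisms compatible with the maps from $X$.
\end{definition}

Thus $\Hom(\Phi_X,G)$ is the set of maps $X\to G$ with finite support, and $\Aff(\Phi_X)$ is the free group of \cite{Wi20}. If $|X|\geq|k|$, then $\Phi_X$ has rank at most $|X|$.

\begin{definition}\label{ep}
An \emph{embedding problem} for $\Gamma$ is a pair of homomorphisms $(\alpha\colon G\to H,\ \beta\colon\Gamma\to H)$, where $G,H$ are algebraic groups and $\alpha$ is surjective. Its \emph{kernel} is $N=\ker\alpha$. A \emph{solution} is a homomorphism $\gamma\colon\Gamma\to G$ with $\alpha\gamma=\beta$.

Let $f\colon\Gamma\to G_f$ be a homomorphism to an algebraic group. The solution $\gamma$ is \emph{independent of $f$} if the image of $(\gamma,f)\colon\Gamma\to G\times G_f$ contains $N\times1$. It is independent of a family $\cS$ of such homomorphisms if it is independent of each member.

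For an infinite cardinal $\kappa$, we say that $\Gamma$ is \emph{$\kappa$-saturated} if, for each family $\cS$ with $|\cS|<\kappa$, every embedding problem has a solution independent of $\cS$.
\end{definition}

We do not require $\beta$ or $\gamma$ to be surjective. If $\gamma$ is independent of some $f$, then its image contains $N$, so $\gamma$ is surjective whenever $\beta$ is.

\begin{lemma}\label{devissage}
Let $(\alpha,\beta)$ be an embedding problem with kernel $N$.
\begin{enumerate}
\item Let $N'\subset N$ be closed and normal in $G$. Let $\gamma'$ be a solution of $(G/N'\to H,\beta)$ and $\gamma$ a solution of $(G\to G/N',\gamma')$, both independent of $f$. Then $\gamma$ is a solution of $(\alpha,\beta)$ independent of $f$.
\item Let $\gamma_0$ be a solution with values in a closed subgroup $G_1\subset G$, and let $\mu\colon N\rtimes G_1\to G$ be the multiplication. If $\widetilde\gamma$ is a solution of $(N\rtimes G_1\to G_1,\gamma_0)$ independent of $f$, then $\mu\widetilde\gamma$ is a solution of $(\alpha,\beta)$ independent of $f$.
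\end{enumerate}
\end{lemma}

\begin{proof}
Independence means that the image of $(\gamma,f)$ is the full inverse image of the image of $(\beta,f)$. This gives (1). For (2), note that $\alpha\mu(n,g)=\alpha(g)$ and that $\mu$ is the identity on $N$.
\end{proof}

\begin{proposition}\label{freesat}
If $X$ is infinite, then $\Phi_X$ is $|X|$-saturated.
\end{proposition}

\begin{proof}
Regard $\beta$ and the members of $\cS$ as maps on $X$. The union $Y$ of their supports has cardinality less than $|X|$. Let $n_1,\dots,n_r$ generate a dense subgroup of $N$ (Lemma \ref{fg}), and choose distinct $x_1,\dots,x_r\in X\smallsetminus Y$. Put $\gamma(x_j)=n_j$, let $\gamma$ be any lift of $\beta$ on the support of $\beta$, and put $\gamma=1$ elsewhere. This is a solution, and the image of $(\gamma,f)$ contains the elements $(n_j,1)$ for every $f\in\cS$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\kappa\geq|k|$, and let $\Gamma$ be $\kappa$-saturated and of rank at most $\kappa$. Then $\Gamma\simeq\Phi_X$ with $|X|=\kappa$.
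\end{theorem}

\begin{proof}
Put $\Gamma'=\Phi_X$; it satisfies the same hypotheses as $\Gamma$. Consider a family of pairs
$$(f_j\colon\Gamma\to G_j,\ f_j'\colon\Gamma'\to G_j)_{j\in J}.$$
For finite $I\subset J$, let $f_I$ and $f_I'$ be the induced homomorphisms to $\prod_{j\in I}G_j$. Call the family \emph{matched} if $f_I$ and $f'_I$ have the same image $H_I$ for all $I$.

(a) Given a matched family with $|J|<\kappa$ and $f\colon\Gamma\to G$, there is $f'\colon\Gamma'\to G$ such that the family stays matched after adding $(f,f')$.

Indeed, let $E_I\subset G\times H_I$ be the image of $(f,f_I)$, and let $N_I\subset G$ be the kernel of $E_I\to H_I$. These closed subgroups decrease as $I$ grows. Fix $I$ with $N_I$ minimal. For finite $I'\supset I$ the inclusion
$$E_{I'}\subset E_I\times_{H_I}H_{I'}$$
is an equality, because both groups are extensions of $H_{I'}$ by $N_I$. There are fewer than $\kappa$ such sets $I'$. So the problem $(E_I\to H_I,f'_I)$ has a solution $(f',f'_I)$ independent of all the $f'_{I'}$. The image of $(f',f'_{I'})$ is then $E_I\times_{H_I}H_{I'}=E_{I'}$. The same equality for an arbitrary finite subset of $J$ follows by projection.

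(b) The statement (a) also holds with $\Gamma$ and $\Gamma'$ interchanged. By a transfinite induction of length $\kappa$, in which unions are taken at limit ordinals, we obtain a matched family containing all the projections $\Gamma\to\Gamma_i$ and $\Gamma'\to\Gamma'_i$. Then $\Gamma$ and $\Gamma'$ are both isomorphic to the system $(H_I)$.
\end{proof}

\section{Strongly normal extensions as principal bundles}

Let $F$ be a differential field and $\Omega$ a differential closure of $F$. A \emph{connection} on a principal $G$-bundle $P$ over $F$ is a $G$-invariant derivation of $\cO_P$ extending $\partial$. A point $p\in P(\Omega)$ is \emph{horizontal} if it commutes with the derivations. The connections on $P$ form an affine space under $\ad P=P\times^G\Lie G$. On the trivial bundle they correspond to the elements $a\in\Lie G\otimes F$, and the horizontal points are the solutions of
$$\ld(y)=a,$$
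where $\ld(y)=\partial y\cdot y^{-1}$ is the logarithmic derivative. The map $\ld$ is functorial in $G$, and it is a homomorphism when $G$ is commutative.

We use Kolchin's theory in the following form; see \cite[Ch.~VI]{Ko73} and \cite{BB62,Kov03,Kov06}. Strongly normal extensions are finitely generated and taken inside $\Omega$.

\begin{theorem}\label{kolchin}
\begin{enumerate}
\item The strongly normal extensions of $F$ form a directed set. Their Galois groups, with the restriction maps, form a pro-algebraic group $\Gamma_F$. If $L/F$ is strongly normal, then $L$ is strongly normal over every intermediate differential field, and these fields correspond to the closed subgroups of $\Gal(L/F)$. The extension is Picard--Vessiot if and only if its group is affine.
\item Let $P$ be a principal $G$-bundle with connection over $F$. Its horizontal points in $\Omega$ form one orbit under $G(k)$. If $p$ is one of them, then $F(p)$ is strongly normal over $F$, and the formula $\sigma(p)=p\cdot\rho_{P,p}(\sigma)$ defines a closed immersion $\rho_{P,p}\colon\Gal(F(p)/F)\to G$.
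\item Every strongly normal extension arises as in (2), with $\rho_{P,p}$ an isomorphism.
\end{enumerate}
\end{theorem}

Extending the structure group along $\alpha\colon G\to H$ replaces $\rho_{P,p}$ by $\alpha\rho_{P,p}$. Hence every homomorphism $\Gamma_F\to G$ has the form $\rho_{P,p}$. Since $|\Omega|=|F|$, the rank of $\Gamma_F$ is at most $|F|$. The quotient $\Aff(\Gamma_F)$ is the absolute differential Galois group of Picard--Vessiot theory, and Matzat's conjecture reads:

\begin{theorem}[\cite{BHHW1,BHHW2,Wi23,FW}]\label{matzat}
If $F$ is a function field, then $\Aff(\Gamma_F)\simeq\Aff(\Phi_X)$ with $|X|=|k|$.
\end{theorem}

Let now $U$ be a curve with function field $F$. A connection on a principal $G$-bundle $P$ over $U$ is a splitting of the Atiyah sequence of vector bundles
\begin{equation}\label{atiyah}
0\to\ad P\to\At(P)\to T_U\to0.
\end{equation}
Its value at $\partial$ is a connection on $P_F$. Over any differential field one has the same description of connections, with $F\partial$ in place of $T_U$.

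\begin{definition}
A homomorphism $\Gamma_F\to G$ is \emph{regular on $U$} if it has the form $\rho_{P_F,p}$ for a principal $G$-bundle with connection $P$ over $U$. We say that $G$ \emph{occurs over $F$} if there is a surjection $\Gamma_F\to G$, and that it \emph{occurs on $U$} if there is one which is regular on $U$.
\end{definition}

By the Tannakian dictionary, an affine group occurs on $U$ if and only if it is the differential Galois group of a vector bundle with connection on $U$. No condition is imposed at infinity.

\begin{proposition}\label{weak}
Let $(\alpha\colon G\to H,\beta)$ be an embedding problem for $\Gamma_F$, with kernel $N$.
\begin{enumerate}
\item If the field $F$ has cohomological dimension at most $1$, there is a solution.
\item Assume that $F$ is the function field of an affine curve $U$, that $\beta$ is regular on $U$, and that $N$ is affine, commutative and centralized by $G^0$. Then there is a solution regular on $U$.
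\end{enumerate}
\end{proposition}

\begin{proof}
Write $\beta=\rho_{Q,q}$, with $Q$ defined over $F$ in case (1) and over $U$ in case (2). We first lift $Q$ to a principal $G$-bundle $P$.

In case (1) we use Springer's theorem: over a perfect field of dimension at most $1$, a surjection of algebraic groups, affine or not, induces a surjection on $H^1$. See \cite[III.2.4, Thm.~3 and Cor.~2]{Se97}.

In case (2) the obstruction lies in $H^2_{\text{\'et}}(U,\mathcal N)$, where $\mathcal N=Q\times^HN$. This sheaf becomes constant on the finite \'etale cover $U'=Q/H^0$. It has a filtration whose quotients are a finite \'etale group, a vector bundle and a torus $\mathcal T$ split by $U'$. The first two have no $H^2$, because $U$ is an affine curve. For the same reason $H^2(U,\mathcal T[n])=0$ for all $n$, so $H^2(U,\mathcal T)$ is torsion-free. It is also killed by the degree of $U'\to U$, since $H^2(U',\mathbb G_m)=0$ by Tsen's theorem. So the obstruction vanishes.

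The map $\At(P)\to\At(Q)$ is surjective and the base is affine. Hence the splitting of \eqref{atiyah} for $Q$ lifts to one for $P$. Let $p\in P(\Omega)$ be horizontal. Its image in $Q$ is $q\cdot h$ for some $h\in H(k)$. After translating $p$ by a lift of $h^{-1}$ we get $\alpha\rho_{P,p}=\beta$.
\end{proof}

\section{Embedding problems and structure of the Galois group}

By Proposition \ref{weak} and Lemma \ref{devissage}, it remains to find independent solutions of split problems whose kernel is either anti-affine or affine.

\subsection{Poles of logarithmic derivatives}

\begin{definition}
A \emph{place} of a differential field is a non-trivial discrete valuation $v$, trivial on $k$, such that $v(\partial b)$ is bounded below when $b$ runs over the valuation ring $\cO_v$.
\end{definition}

Each closed point of the projective model of a function field gives a place, since $\partial\cO_v\subset\cO_v\,\partial\pi$ for a local parameter $\pi$. The order in $x$ is a place of $k((x))$ and of the field $\mathbb C(\{x\})$ of convergent Laurent series, for $\partial=d/dx$.

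Any extension of a place to a finite extension field is again a place. Indeed, the new valuation ring is a localization of a finite $\cO_v$-algebra, and one applies Leibniz' rule.

\begin{lemma}\label{poles}
Let $A$ be an abelian variety over $k$ and $L/E$ a strongly normal extension. Put
$$\Lambda(A,L)=\ld(A(L))\cap(\Lie A\otimes E).$$
\begin{enumerate}
\item The group $\Lambda(A,L)/\ld(A(E))$ is finitely generated.
\item Every place $v$ of $E$ is bounded below on the coordinates, in a $k$-basis of $\Lie A$, of the elements of $\ld(A(E))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $B=\Gal(L/E)$. If $y\in A(L)$ and $\ld(y)\in\Lie A\otimes E$, then $\sigma\mapsto\sigma y-y$ is a homomorphism of algebraic groups $B\to A$, by Theorem \ref{kolchin}. It depends additively on $y$, and it vanishes exactly when $y\in A(E)$. So it suffices to see that $\Hom(B,A)$ is finitely generated. This holds because $\Hom(B/B^0,A)$ is finite and $\Hom(B^0,A)=\Hom(B^0/B_{\aff},A)$ is a group of homomorphisms of abelian varieties.

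(2) Since $A$ is proper, $A(E)=A(\cO_v)$. A coordinate of $\ld(y)$ is $\langle y^*\omega,\partial\rangle$ for an invariant $1$-form $\omega$ on $A$. We can write $y^*\omega=\sum a_i\,db_i$ with $a_i,b_i\in\cO_v$. The coordinate is then $\sum a_i\,\partial b_i$, and its valuation has a lower bound that depends only on $v$.
\end{proof}

\subsection{Anti-affine case}

\begin{theorem}\label{anticase}
Let $H$ act on an anti-affine group $N$, let $\beta\colon\Gamma_F\to H$ be a homomorphism and let $\cS$ be a family of homomorphisms from $\Gamma_F$ to algebraic groups. The problem $(N\rtimes H\to H,\beta)$ has a solution independent of $\cS$ in each of the following cases:
\begin{enumerate}
\item $F$ has a place and $\cS$ is finite.
\item $F$ is a function field and $|\cS|<|k|$.
\item $F$ is the function field of an affine curve $U$, $\beta$ is regular on $U$ and $\cS$ is finite. In this case the solution can be taken regular on $U$.
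\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $N\neq1$. Write $\beta=\rho_{Q,q}$, with $Q$ defined over $U$ in case (3).

\smallskip
{\sl Construction of solutions.} Let $P$ be the $(N\rtimes H)$-bundle with connection induced from $Q$ by the inclusion of $H$. We regard $q$ as a horizontal point of $P$. Consider the $F$-vector space
$$W=Q_F\times^H\Lie N\subset\ad P_F.$$
Let $E$ be the field of definition of the image of $q$ in $Q/H^0$. It is finite over $F$ and contained in $F(q)$. By Lemma \ref{basic}(3), $H^0$ acts trivially on $N$. Hence the trivialization given by $q$ identifies
\begin{equation}\label{W}
W\otimes_FE=\Lie N\otimes_kE.
\end{equation}

Given $a\in W$, add $a$ to the connection of $P$. This does not change the connection induced on $Q=P/N$. The new connection has a horizontal point $p=q\cdot y$, where $y\in N(\Omega)$ satisfies $\ld(y)=a$. Thus $\gamma_a=\rho_{P,p}$ is a solution.

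For $f\in\cS$, let $L_f\supset F(q)$ be the strongly normal extension whose group is the image of $(\beta,f)$. The image of $(\gamma_a,f)$ is the group of $L_f(y)/F$. Its intersection with $N\times1$ is the group of $L_f(y)/L_f$, that is, in additive notation,
$$M_f=\{\sigma y-y\ :\ \sigma\in\Gal(L_f(y)/L_f)\}\subset N.$$
We must choose $a$ so that $M_f=N$ for all $f\in\cS$.

\smallskip
{\sl A bound satisfied by the bad elements.} Let $A_1,\dots,A_r$ represent the isogeny classes of the simple factors of $N/N_{\aff}$. Suppose that $M_f\neq N$. By Lemma \ref{basic}(2), $M_f$ does not map onto $N/N_{\aff}$. So there is a surjective homomorphism $\varphi\colon N\to A_i$, for some $i$, which kills $M_f$. Then $\varphi(y)\in A_i(L_f)$ by the Galois correspondence, and
\begin{equation}\label{bad}
d\varphi(a)=\ld(\varphi(y))\in\Lambda(A_i,L_f),
\end{equation}
where $L_f$ is regarded as a strongly normal extension of $E$.

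For each pair $(i,f)$ choose finitely many generators of $\Lambda(A_i,L_f)$ modulo $\ld(A_i(E))$, by Lemma \ref{poles}(1). Let $\Sigma\subset E$ be the set of all their coordinates. It does not depend on $a$. We choose a place $v$ of $E$ which is bounded below on $\Sigma$, as follows. In cases (1) and (3), $\Sigma$ is finite and any place will do; in case (3) we take one lying over a point at infinity of $U$. In case (2), $|\Sigma|<|k|$ and the curve with function field $E$ has $|k|$ points, so we take a point which is not a pole of any element of $\Sigma$.

By Lemma \ref{poles}(2) there is now a constant $c\geq0$ such that all the coordinates of all the elements of all the groups $\Lambda(A_i,L_f)$ have valuation at least $-c$. Since $d\varphi$ is surjective, \eqref{bad} gives:
\begin{equation}\label{bound}
\text{if some }M_f\neq N,\text{ then }v(\lambda(a))\geq-c\text{ for some }0\neq\lambda\in(\Lie N)^*.
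\end{equation}
Here $(\Lie N)^*$ is the dual over $k$, and $\lambda(a)\in E$ by \eqref{W}.

\smallskip
{\sl Choice of $a$.} Let $w_1,\dots,w_d$ be an $F$-basis of $W$. The elements $\lambda(w_j)$ span a finite-dimensional $k$-subspace $V\subset E$. Elements with distinct valuations are linearly independent over $k$, so there is $m$ with $|v(b)|\leq m$ for all non-zero $b\in V$. Take $t\in F$ with $v(t)<-2m-c$ and put
$$a=tw_1+t^2w_2+\dots+t^dw_d.$$

Let $\lambda\neq0$. By \eqref{W} some $\lambda(w_j)$ is non-zero; let $j$ be the largest such index. The term $t^j\lambda(w_j)$ has valuation at most $jv(t)+m$. The preceding terms have valuation at least $(j-1)v(t)-m$, which is greater. Therefore
$$v(\lambda(a))\leq jv(t)+m<-c.$$
By \eqref{bound}, $\gamma_a$ is independent of $\cS$.

In case (3), we choose the $w_j$ among the values at $\partial$ of the global sections of $(Q\times^H\Lie N)\otimes\Omega^1_U$, and we choose $t$ in $\cO(U)$. Both choices are possible because $U$ is affine and $v$ lies over a point at infinity. The modified connection is then defined on all of $U$.
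\end{proof}

\subsection{Affine case}

\begin{theorem}\label{affinecase}
Let $F$ be a function field, let $H$ be any algebraic group acting on an affine group $N$, and let $\beta\colon\Gamma_F\to H$ be a homomorphism. If $|\cS|<|k|$, the problem $(N\rtimes H\to H,\beta)$ has a solution independent of $\cS$.
\end{theorem}

\begin{proof}
Replace each $f\in\cS$ by $(\beta,f)$, and its target by its image $H_f$. Thus we may assume that $f\colon\Gamma_F\to H_f$ is surjective and that $\beta$ factors through it. Denote by $\bar\beta$ and $\bar f$ the induced homomorphisms to $\Aff(H)$ and $\Aff(H_f)$. By Lemma \ref{basic}(3) the action on $N$ factors through $\Aff(H)$, so
$$N\rtimes H=(N\rtimes\Aff(H))\times_{\Aff(H)}H.$$

The problem $(N\rtimes\Aff(H)\to\Aff(H),\bar\beta)$ and the homomorphisms $\bar f$ involve only affine groups. By Theorem \ref{matzat} and Proposition \ref{freesat}, there is a solution $\bar\gamma$ independent of all the $\bar f$. Then $\gamma=(\bar\gamma,\beta)$ is a solution of the given problem.

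Let $M\subset(N\rtimes H)\times_HH_f=N\rtimes H_f$ be the image of $(\gamma,f)$. It maps onto $H_f$ and, by the choice of $\bar\gamma$, onto $N\rtimes\Aff(H_f)$. The latter group is affine, so $M_{\ant}$ is contained in the kernel $1\times(H_f)_{\ant}$ of
$$N\rtimes H_f\to N\rtimes\Aff(H_f).$$
By Lemma \ref{basic}(1), $M_{\ant}$ maps onto $(H_f)_{\ant}$, so it equals this kernel. Hence $M=N\rtimes H_f$, and $\gamma$ is independent of $f$.
\end{proof}

\subsection{General case}

\begin{theorem}\label{main}{\bf (Structure of the Galois group)}
If $F$ is a function field, then $\Gamma_F$ is $|k|$-saturated, and $\Gamma_F\simeq\Phi_X$ with $|X|=|k|$.
\end{theorem}

\begin{proof}
Let $(G\to H,\beta)$ be an embedding problem with kernel $N$, and let $|\cS|<|k|$. The subgroup $N_{\ant}$ is stable under all the automorphisms of $N$, so it is normal in $G$. By Lemma \ref{devissage}(1) we may assume that $N$ is affine or anti-affine.

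The field $F$ has cohomological dimension $1$ by Tsen's theorem, so there is a solution $\gamma_0$ by Proposition \ref{weak}(1). The problem $(N\rtimes G\to G,\gamma_0)$ has a solution independent of $\cS$, by Theorem \ref{affinecase} or Theorem \ref{anticase}(2). By Lemma \ref{devissage}(2), so has the given problem.

Thus $\Gamma_F$ is $|k|$-saturated. Its rank is at most $|F|=|k|$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{corollary}\label{embedding}
Let $F$ be a function field, $L/F$ a strongly normal extension with group $H$ and $\alpha\colon G\to H$ a surjection of algebraic groups. There is a strongly normal extension $K/F$ containing $L$, and an isomorphism $\Gal(K/F)\simeq G$ which identifies the restriction map with $\alpha$. If $L'\supset L$ is a compositum of fewer than $|k|$ strongly normal extensions of $F$, one can take $K$ with $K\cap L'=L$.
\end{corollary}

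\begin{proof}
Write $L'$ as a union of fewer than $|k|$ strongly normal extensions $L_i\supset L$ of $F$. Take a solution independent of the maps $\Gamma_F\to\Gal(L_i/F)$. It is surjective, and it defines an extension $K$ such that $\Gal(KL_i/L_i)$ maps onto $\Gal(K/L)$. Hence $K\cap L_i=L$ for all $i$.
\end{proof}

The remaining results do not depend on Theorem \ref{matzat}.

\begin{theorem}\label{inverse}{\bf (Reduction of the inverse problem)}
Let $G$ be an algebraic group.
\begin{enumerate}
\item If $U$ is an affine curve, then $G$ occurs on $U$ if and only if $\Aff(G)$ does.
\item Let $F$ be a differential field of cohomological dimension at most $1$ which has a place, for instance $k((x))$ or $\mathbb C(\{x\})$. Then $G$ occurs over $F$ if and only if $\Aff(G)$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows by extension of the structure group. Conversely, let $\beta\colon\Gamma_F\to\Aff(G)$ be surjective, and regular on $U$ in case (1). Take $G_1\subset G$ as in Lemma \ref{basic}(4). By Proposition \ref{weak}, $\beta$ lifts to $\gamma_0\colon\Gamma_F\to G_1$. By Theorem \ref{anticase}, with $\cS$ reduced to the trivial homomorphism, $\gamma_0$ lifts to
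$$\widetilde\gamma\colon\Gamma_F\to G_{\ant}\rtimes G_1$$
with image containing $G_{\ant}$. In case (1) both lifts can be taken regular on $U$. Compose $\widetilde\gamma$ with the multiplication map to $G$. The image contains $G_{\ant}$ and maps onto $\Aff(G)$, so it is $G$.
\end{proof}

\begin{corollary}\label{ramis}
Let $U$ be the complement of $s\geq1$ points in a complex projective curve of genus $g$. Let $G$ be a complex algebraic group and $L(G)$ the subgroup generated by $G_{\ant}$ and the tori of $G$. Then $G$ occurs on $U$ if and only if $G/L(G)$ has a dense subgroup generated by $2g+s-1$ elements.
\end{corollary}

\begin{proof}
For affine $G$ this is Ramis' theorem; see \cite{vdP98} and \cite[Ch.~11]{PS03}. In general, take $G_1$ as in Lemma \ref{basic}(4). The surjection of affine groups $G_1\to\Aff(G)$ maps maximal tori onto maximal tori. So $G/L(G)=\Aff(G)/L(\Aff(G))$, and we apply Theorem \ref{inverse}(1).
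\end{proof}

\begin{example}
A complex algebraic group occurs on the affine line if and only if it is generated by its tori and its anti-affine part. Thus the universal vector extension $E$ of an abelian variety occurs on the affine line, while $\mathbb G_a$ and $E\times\mathbb G_a$ do not.
\end{example}

\end{document}
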